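\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\hypersetup{allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Eh}{\mathcal{E}_{1/2}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof of the Dynamical Area Law]{A Short Proof of the Dynamical Area Law\\ for Disordered Quantum XY Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abdul-Rahman, Nachtergaele, Sims and Stolz proved that, in an XY chain with localized eigenfunction correlators, a product of eigenstates of subchains keeps bounded entanglement for all times. We derive their theorem from one application of the triangle inequality for the sum of the Schmidt coefficients, without quasi-free states or correlation matrices. The proof needs power-law decay with exponent $\beta>2$ in place of $\beta>6$. It also covers every initial vector that is a product across the bipartition, which answers a question of those authors.
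\end{abstract}

\maketitle

Keywords: XY Spin Chain, Localization, Area Law, Schmidt Coefficients

\vskip .3cm

MSC: 82B44

\section{Introduction}\label{sec:intro}

\subsection{Motivation and Context}

This note gives a short, self-contained proof of the dynamical area law of Abdul-Rahman, Nachtergaele, Sims and Stolz \cite[Theorem 1.2]{ANSS}. A disordered XY chain is cut into intervals, each interval is prepared in one of its own eigenstates, and the resulting product evolves under the full Hamiltonian. The theorem says that one-particle localization keeps the entanglement of any subchain bounded in disorder average, uniformly in time, in the volume, and in the choice of eigenstates. Surveys of this and related results are \cite{Review,StolzAspects}.

The proof in \cite{ANSS} works with correlation matrices. It first shows that the evolved state is quasi-free, by carrying Wick's rule from eigenstates to their tensor products and then along the dynamics. It then invokes the formula for the entropy of a reduced quasi-free state \cite{VLRK,AR-S} and estimates it by the method of Pastur and Slavin \cite{PasturSlavin}. Finally, the evolved correlation matrix is written as a product of three random matrices and bounded by H\"older's inequality and a convolution estimate. This last step requires $\beta>6$. Recent treatments of free fermions, such as \cite{PasturShamis} and \cite[Appendix B]{Mackay}, also rely on the quasi-free structure of the reduced state.

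We use none of these steps. From the earlier proof we keep only the reduction of the chain to fermionic eigenmodes \cite{LSM}. Our observation is that applying the creation or annihilation operator of a mode adds little entanglement to \emph{any} vector, unless the mode straddles the boundary of the subsystem. The time evolution uses each mode just twice, however large the time is. Likewise, every eigenstate can be reached from a product vector by using each mode at most twice. It remains to add up the contributions of the modes, and their sum is controlled by the eigenfunction correlator.

We measure entanglement by the sum of the Schmidt coefficients, which is a known tool. Vidal and Werner \cite{VidalWerner} showed that its square does not increase on average under local measurements, and Lemma~\ref{lem:key} below can be read as a version of this fact for a nearly local fermionic mode. Kim et al.\ \cite{Kimetal} use the same sum, with decompositions into product operators, to bound entanglement rates for general Hamiltonians; the resulting entropy bounds grow linearly in time. The idea of deriving an area law for localized eigenstates by generating them from product states appears in \cite{BauerNayak,Swingle}, where a suitably local unitary is assumed to do this. We measure the modes one at a time, so no such unitary has to be constructed.

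\subsection{The Model and Main Results}

Let $\Lambda=[1,n]=\{1,\ldots,n\}$ and $\mathcal{H}=\bigotimes_{j\in\Lambda}\C^2$. The XY Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_{j=1}^{n-1}\mu_j\big[(1+\gamma_j)\sigma_j^x\sigma_{j+1}^x+(1-\gamma_j)\sigma_j^y\sigma_{j+1}^y\big]-\sum_{j=1}^n\nu_j\sigma_j^z ,
\end{equation}
where $\{\mu_j\}$, $\{\gamma_j\}$, $\{\nu_j\}$ are three independent sequences of bounded, real, i.i.d.\ random variables. Its effective one-particle Hamiltonian is the real symmetric matrix $M$ on $\C^{2n}=\bigoplus_{j\in\Lambda}\C^2$ with $2\times2$ blocks
\begin{equation}\label{eq:M}
M_{jj}=-\nu_j\sigma^z,\qquad M_{j,j+1}=(M_{j+1,j})^T=\mu_j\begin{pmatrix}1&\gamma_j\\-\gamma_j&-1\end{pmatrix},
\end{equation}
all other blocks being zero.

We make the two assumptions of \cite{ANSS}. The first is that
\begin{equation}\label{eq:simple}
\text{for each $n$, the spectrum of $H$ is simple with probability one.}
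\end{equation}
The second is \emph{eigencorrelator localization}: for a function $F$ independent of $n$,
\begin{equation}\label{eq:loc}
\E\Big(\sup_{|g|\le1}\|g(M)_{jj'}\|\Big)\le F(|j-j'|),\qquad j,j'\in\Lambda .
\end{equation}
Here $g$ ranges over Borel functions $\R\to\C$, and $\|\cdot\|$ is the operator norm of a $2\times 2$ block. The only decay we need is
\begin{equation}\label{eq:CF}
C_F:=\sum_{r=1}^\infty rF(r)<\infty .
\end{equation}

A subset $\Lambda_0\subset\Lambda$ splits the Hilbert space as $\mathcal{H}=\mathcal{H}_1\otimes\mathcal{H}_2$, with $\mathcal{H}_1$ carrying the spins in $\Lambda_0$. The term \emph{product vector} will refer to this splitting. We write $\partial\Lambda_0$ for the set of bonds $\{j,j+1\}\subset\Lambda$ with exactly one end in $\Lambda_0$. For $\phi\in\mathcal{H}$ with Schmidt coefficients $\xi_p>0$, let
\begin{equation}
N(\phi)=\sum_p\xi_p .
\end{equation}
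If $\|\phi\|=1$, the entanglement entropy and the R\'enyi entanglement entropy of order $1/2$ are
\begin{equation}
\Ent(\phi)=-\sum_p\xi_p^2\log\xi_p^2,\qquad \Eh(\phi)=2\log N(\phi).
\end{equation}
One has $\Ent\le\Eh$; see Section~\ref{sec:basics}.

Let $\Lambda_1,\ldots,\Lambda_m$ be a partition of $\Lambda$ into consecutive intervals, which need not be related to $\Lambda_0$. Denote by $H_{\Lambda_k}$ the Hamiltonian on the spins in $\Lambda_k$ formed by the terms of (\ref{eq:H}) supported there.

\begin{thm}\label{thm:main}
Assume (\ref{eq:simple}), (\ref{eq:loc}) and (\ref{eq:CF}). For every $n$, every $\Lambda_0\subset\Lambda$ and every partition $\Lambda_1,\ldots,\Lambda_m$,
\begin{equation}\label{eq:main}
\E\Big(\sup_{t,\psi_1,\ldots,\psi_m}\Ent\big(e^{-itH}(\psi_1\otimes\cdots\otimes\psi_m)\big)\Big)\le 56\,C_F\,|\partial\Lambda_0| ,
\end{equation}
where $t$ ranges over $\R$ and $\psi_k$ over the normalized eigenvectors of $H_{\Lambda_k}$. The same bound holds for $\Eh$.
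\end{thm}

An interval $\Lambda_0$ has $|\partial\Lambda_0|\le2$, and $F(r)=C/(1+r)^\beta$ satisfies (\ref{eq:CF}) whenever $\beta>2$. Theorem~\ref{thm:main} therefore contains \cite[Theorem 1.2]{ANSS}, which is the statement for $\Ent$, intervals, and $\beta>6$. The case $m=n$ gives their corollary on up-down configurations, stated there for $\beta>4$. The case $m=1$ is the area law for eigenstates from \cite{AR-S}.

The dynamical half of the proof uses no property of the initial vector, and so we obtain a second result at no extra cost.

\begin{thm}\label{thm:all}
Under the same assumptions, for every $n$ and every $\Lambda_0\subset\Lambda$,
\begin{equation}\label{eq:all}
\E\Big(\sup_{t\in\R,\ \|\phi\|=1}\big|\Eh(e^{-itH}\phi)-\Eh(\phi)\big|\Big)\le 32\,C_F\,|\partial\Lambda_0| .
\end{equation}
\end{thm}

It was asked in \cite{ANSS} whether the area law survives when the $\psi_k$ are arbitrary unit vectors. If $\Lambda_0$ is a union of some of the $\Lambda_k$, then $\Eh$ vanishes initially, and Theorem~\ref{thm:all} shows that it does. Some such condition is needed, since for $m=1$ an arbitrary $\psi_1$ may be maximally entangled at $t=0$.

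The assumptions hold, for instance, when $\mu_j$ and $\gamma_j$ are constant, $\nu_j$ has a bounded, compactly supported density, and either $\gamma_j=0$ \cite{Stolz} or the disorder is large \cite{ESS}. In these cases $F$ decays exponentially, and (\ref{eq:simple}) is proved in \cite[Appendix A]{AR-S}.

Section~\ref{sec:modes} reviews the diagonalization of $H$. Section~\ref{sec:one} contains the estimate for a single mode, and Section~\ref{sec:proof} sums it to prove both theorems. The elementary properties of $N$ that we use are verified in Section~\ref{sec:basics}.

\section{On the Eigenmodes of the XY Chain}\label{sec:modes}

Everything in this section is standard and goes back to \cite{LSM}. Let $a_j=\frac12(\sigma_j^x-i\sigma_j^y)$, and let
\begin{equation}\label{eq:JW}
c_j=\sigma_1^z\cdots\sigma_{j-1}^z\,a_j
\end{equation}
be the Jordan-Wigner operators. They obey the canonical anticommutation relations (CAR) $\{c_j,c_{j'}\}=0$ and $\{c_j,c_{j'}^*\}=\delta_{jj'}$. With $\mathcal{C}=(c_1,c_1^*,\ldots,c_n,c_n^*)^T$ one has $H=\mathcal{C}^*M\mathcal{C}$. Indeed, the block $M_{jj}$ contributes $-\nu_j\sigma_j^z$. Since $a_j\sigma_j^z=a_j$ and $a_j^*\sigma_j^z=-a_j^*$, each of $M_{j,j+1}$ and $M_{j+1,j}$ contributes
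\[
-\mu_j\big[a_j^*a_{j+1}+a_ja_{j+1}^*+\gamma_j(a_j^*a_{j+1}^*+a_ja_{j+1})\big],
\]
which is half of the corresponding bond term in (\ref{eq:H}).

For $f\in\C^{2n}$, with components $f(j,s)$, $j\in\Lambda$, $s\in\{1,2\}$, put
\begin{equation}
B(f)=\sum_{j\in\Lambda}\big(f(j,1)\,c_j+f(j,2)\,c_j^*\big).
\end{equation}
Then $B(f)^*=B(J\bar f)$, where $J=\bigoplus_j\sigma^x$, and the CAR read $\{B(h)^*,B(f)\}=\langle h,f\rangle$. In particular,
\begin{equation}\label{eq:car}
\|B(f)\phi\|^2+\|B(f)^*\phi\|^2=\|f\|^2\|\phi\|^2,\qquad \phi\in\mathcal{H}.
\end{equation}

By (\ref{eq:M}), $JM=-MJ$, so $M$ interchanges the two $n$-dimensional eigenspaces of $J$. The singular value decomposition provides real orthonormal bases $\{u_\ell\}$ of $\ker(J-1)$ and $\{v_\ell\}$ of $\ker(J+1)$ with $Mu_\ell=\lambda_\ell v_\ell$, $Mv_\ell=\lambda_\ell u_\ell$ and $\lambda_\ell\ge0$. Let $f_\ell=(u_\ell+v_\ell)/\sqrt2$. The vectors $f_\ell$, $Jf_\ell$ form an orthonormal eigenbasis of $M$ with eigenvalues $\lambda_\ell$, $-\lambda_\ell$. Hence the \emph{modes} $b_\ell=B(f_\ell)$ obey the CAR, and
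\begin{equation}\label{eq:diag}
H=\sum_{\ell=1}^n\lambda_\ell Z_\ell,\qquad Z_\ell=b_\ell^*b_\ell-b_\ell b_\ell^* .
\end{equation}
By the CAR, the $Z_\ell$ are commuting self-adjoint involutions with $Z_\ell b_\ell=-b_\ell$ and $Z_\ell b_\ell^*=b_\ell^*$. Moreover, $Z_\ell$ commutes with $b_{\ell'}$ and $b_{\ell'}^*$ for $\ell'\neq\ell$.

Both the dynamics and the eigenvectors can be expressed through the self-adjoint unitaries
\begin{equation}
w_\ell(\theta)=e^{i\theta}b_\ell+e^{-i\theta}b_\ell^*,\qquad\theta\in\R .
\end{equation}
First, $w_\ell(\theta)w_\ell(0)=e^{i\theta}b_\ell b_\ell^*+e^{-i\theta}b_\ell^*b_\ell=e^{-i\theta Z_\ell}$, and therefore
\begin{equation}\label{eq:evolution}
e^{-itH}=\prod_{\ell=1}^n w_\ell(t\lambda_\ell)\,w_\ell(0).
\end{equation}
Second, $w_\ell(0)$ anticommutes with $Z_\ell$ and commutes with the other $Z_{\ell'}$. Thus, if $\Omega$ is \emph{any} normalized joint eigenvector of $Z_1,\ldots,Z_n$, the vectors
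\begin{equation}\label{eq:basis}
w_1(0)^{\alpha_1}\cdots w_n(0)^{\alpha_n}\,\Omega,\qquad\alpha\in\{0,1\}^n,
\end{equation}
are joint eigenvectors realizing all $2^n$ sign patterns. They form an orthonormal eigenbasis of $H$, with eigenvalues $\pm\lambda_1\pm\cdots\pm\lambda_n$. If $H$ has simple spectrum, it follows that the $\lambda_\ell$ are positive and distinct, and that (\ref{eq:basis}) lists all normalized eigenvectors up to phases.

\section{The Entanglement Created by a Single Mode}\label{sec:one}

Removing the bonds in $\partial\Lambda_0$ breaks $\Lambda$ into intervals, which we call \emph{segments} and order from left to right. Each segment $I$ lies either in $\Lambda_0$ or in its complement. Let $\chi_I$ be the projection of $\C^{2n}$ onto the components $(j,s)$ with $j\in I$. The quantity
\begin{equation}\label{eq:delta}
\delta(f)=\sum_{I<I'}\|\chi_If\|\,\|\chi_{I'}f\|
\end{equation}
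measures how far $f$ is from living on a single segment.

\begin{lem}\label{lem:key}
For all $f\in\C^{2n}$ and $\phi\in\mathcal{H}$,
\begin{equation}\label{eq:key}
N(B(f)\phi)^2+N(B(f)^*\phi)^2\le\big(\|f\|^2+2\delta(f)\big)\,N(\phi)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $R(f,\phi)$ be the square root of the left side. Since $N$ is a norm, $R$ is subadditive in $f$ and in $\phi$. Write $f=\sum_I\chi_If$, and let $\phi=\sum_p\xi_p\phi_p$ be the Schmidt decomposition into normalized product vectors. Then
\[
R(f,\phi)\le\sum_I\sum_p\xi_p\,R(\chi_If,\phi_p).
\]
If $I$ has left endpoint $j$, then (\ref{eq:JW}) gives $B(\chi_If)=\sigma_1^z\cdots\sigma_{j-1}^z\,T$, with $T$ acting only on the spins in $I$. Each of these factors acts on $\mathcal{H}_1$ alone or on $\mathcal{H}_2$ alone. Hence $B(\chi_If)\phi_p$ and $B(\chi_If)^*\phi_p$ are product vectors. On such vectors $N$ is the Hilbert space norm, so $R(\chi_If,\phi_p)=\|\chi_If\|$ by (\ref{eq:car}). Thus $R(f,\phi)\le N(\phi)\sum_I\|\chi_If\|$, and squaring gives (\ref{eq:key}).
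\end{proof}

\begin{cor}\label{cor:mode}
Let $\phi$ be a unit vector and $1\le\ell\le n$.
\begin{itemize}
\item[(a)] For all $\theta\in\R$, one has $\Eh(w_\ell(\theta)\phi)\le\Eh(\phi)+4\delta(f_\ell)$.
\item[(b)] One of $b_\ell\phi$ and $b_\ell^*\phi$ is non-zero and has a normalization $\phi'$ with
\[
\Eh(\phi')\le\Eh(\phi)+2\delta(f_\ell).
\]
\end{itemize}
\end{cor}

\begin{proof}
(a) We have $w_\ell(\theta)=B(h)=B(h)^*$ with $h=e^{i\theta}f_\ell+e^{-i\theta}Jf_\ell$. Here $\|h\|^2=2$. Also $\|\chi_Ih\|\le2\|\chi_If_\ell\|$, so that $\delta(h)\le4\delta(f_\ell)$. Lemma~\ref{lem:key} gives
\[
N(w_\ell(\theta)\phi)^2\le(1+4\delta(f_\ell))\,N(\phi)^2 .
\]
Now take logarithms and use $\log(1+x)\le x$.

(b) By (\ref{eq:car}), $\|b_\ell\phi\|^2+\|b_\ell^*\phi\|^2=1$. For $f=f_\ell$, the left side of (\ref{eq:key}) is therefore a weighted average of the numbers $N(\phi')^2$, where $\phi'$ runs over the normalizations of the non-zero vectors among $b_\ell\phi$ and $b_\ell^*\phi$. One of these numbers is at most $(1+2\delta(f_\ell))N(\phi)^2$, and we take logarithms again.
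\end{proof}

\section{The Dynamical Area Law for a Product of Eigenstates}\label{sec:proof}

We now apply Corollary~\ref{cor:mode} to the modes in turn. The total cost is expressed by
\begin{equation}
D=\sum_{\ell=1}^n\delta(f_\ell).
\end{equation}

\begin{lem}\label{lem:sum}
For every unit vector $\phi$ and every $t\in\R$,
\begin{equation}\label{eq:dynamic}
\Eh(e^{-itH}\phi)\le\Eh(\phi)+8D .
\end{equation}
If $H$ has simple spectrum, then each of its normalized eigenvectors $\psi$ satisfies
\begin{equation}\label{eq:static}
\Eh(\psi)\le6D .
\end{equation}
\end{lem}

\begin{proof}
For (\ref{eq:dynamic}), apply Corollary~\ref{cor:mode}(a) to the $2n$ factors in (\ref{eq:evolution}).

For (\ref{eq:static}), start from any normalized product vector, for which $\Eh=0$, and apply Corollary~\ref{cor:mode}(b) successively with $\ell=1,\ldots,n$. Step $\ell$ produces an eigenvector of $Z_\ell$. Later steps preserve this property, because the other modes commute with $Z_\ell$. We arrive at a normalized joint eigenvector $\Omega$ with $\Eh(\Omega)\le2D$. Up to a phase, $\psi$ is one of the vectors (\ref{eq:basis}), so Corollary~\ref{cor:mode}(a) gives $\Eh(\psi)\le\Eh(\Omega)+4D$.
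\end{proof}

Localization enters only through the next lemma. Its proof is the usual way of reading (\ref{eq:loc}) as a bound on eigenfunctions; compare \cite{Stolz}.

\begin{lem}\label{lem:D}
Under (\ref{eq:simple}), (\ref{eq:loc}) and (\ref{eq:CF}), one has $\E(D)\le4\,C_F\,|\partial\Lambda_0|$.
\end{lem}

\begin{proof}
Almost surely the $\lambda_\ell$ are positive and distinct. Given $(j,s)$ and $(j',s')$, we may then define $g(\lambda_\ell)=\sgn\big(f_\ell(j,s)f_\ell(j',s')\big)$, and $g=0$ elsewhere. The $(s,s')$ entry of $g(M)_{jj'}$ equals $\sum_\ell|f_\ell(j,s)|\,|f_\ell(j',s')|$. Inserting $\|\chi_If_\ell\|\le\sum_{j\in I}\sum_{s=1}^2|f_\ell(j,s)|$ into (\ref{eq:delta}), we obtain
\[
D\le4\sum_{I<I'}\ \sum_{j\in I,\,j'\in I'}\ \sup_{|g|\le1}\|g(M)_{jj'}\| .
\]
Every pair $j<j'$ in this sum is separated by a bond of $\partial\Lambda_0$, and one bond separates at most $r$ pairs at distance $r$. Hence (\ref{eq:loc}) gives $\E(D)\le4|\partial\Lambda_0|\sum_{r\ge1}rF(r)$.
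\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The parameters are i.i.d., so each subchain $H_{\Lambda_k}$ also satisfies (\ref{eq:simple}) and (\ref{eq:loc}). Let $D_k$ be the quantity $D$ for this subchain and its subset $\Lambda_0\cap\Lambda_k$. Since $\Eh$ is additive under tensor products, Lemma~\ref{lem:sum} shows that almost surely, for all $t$ and all choices of the $\psi_k$,
\begin{equation}\label{eq:pathwise}
\Eh\big(e^{-itH}(\psi_1\otimes\cdots\otimes\psi_m)\big)\le8D+\sum_{k=1}^m\Eh(\psi_k)\le8D+6\sum_{k=1}^mD_k .
\end{equation}
The boundary of $\Lambda_0\cap\Lambda_k$ in $\Lambda_k$ consists of the bonds of $\partial\Lambda_0$ contained in $\Lambda_k$, and no bond lies in two of the $\Lambda_k$. By Lemma~\ref{lem:D}, both $\E(D)$ and $\sum_k\E(D_k)$ are therefore at most $4C_F|\partial\Lambda_0|$. So the right side of (\ref{eq:pathwise}) has expectation at most $56\,C_F|\partial\Lambda_0|$. Together with $\Ent\le\Eh$, this proves the theorem.
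\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply (\ref{eq:dynamic}) to $\phi$ at time $t$, and to $e^{-itH}\phi$ at time $-t$. This bounds the supremum in (\ref{eq:all}) by $8D$, and Lemma~\ref{lem:D} finishes the proof.
\end{proof}

\section{On some basics concerning Schmidt coefficients}\label{sec:basics}

For completeness, we verify the standard facts about $N$ used above. A choice of orthonormal bases of $\mathcal{H}_1$ and $\mathcal{H}_2$ identifies $\phi\in\mathcal{H}_1\otimes\mathcal{H}_2$ with its matrix of coefficients. The singular value decomposition of this matrix is the Schmidt decomposition
\[
\phi=\sum_p\xi_p\,\eta_p\otimes\zeta_p ,
\]
with $\xi_p>0$ and orthonormal families $\{\eta_p\}\subset\mathcal{H}_1$ and $\{\zeta_p\}\subset\mathcal{H}_2$.

Thus $N(\phi)$ is the trace norm of the coefficient matrix, and in particular $N$ is a norm. A non-zero product vector $\phi$ has the single Schmidt coefficient $\|\phi\|$, so $N(\phi)=\|\phi\|$. The Schmidt coefficients of a tensor product of two bipartite vectors are the pairwise products of their Schmidt coefficients. Hence $N$ is multiplicative and $\Eh$ is additive.

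Finally, let $\|\phi\|=1$. The $\xi_p^2$ are then the non-zero eigenvalues of the reduced state on $\mathcal{H}_1$, so that $\Ent(\phi)$ is the von Neumann entropy of that state. They sum to one, and concavity of the logarithm gives
\[
\Ent(\phi)=2\sum_p\xi_p^2\log\frac1{\xi_p}\le2\log\sum_p\xi_p=\Eh(\phi).
\]

\end{document}
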